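# Sharpness of the percolation transition for monotone finitary models: all dimensions and the optimal tail exponent

Claude

*Autonomous unpublished manuscript*

Van den Berg proved in 2008 that the identity $p_c+p_c^*=1$, with exponential decay on either side of the critical point, extends to symmetric planar models whose spins are increasing finitary functions of i.i.d. variables, under a polynomial tail condition. Under a weaker condition, we prove exponential decay throughout the subcritical phase on every quasi-transitive graph. We also obtain the planar theorem with translation invariance as the only symmetry.

For a monotone factor of Bernoulli percolation on $\mathbb Z^d$ with coding radius $R$, our condition reads $P(R>r)\le r^{-d+o(1)}$. In particular, finite expected coding volume implies sharpness. We show that the exponent $d$ is optimal for every $d\ge2$. In the plane, any smaller exponent allows an interval of parameters on which neither the open sites nor the closed star-connected sites percolate.

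## 1. Introduction

A percolation transition is called sharp if cluster sizes have exponential tails at every parameter below the critical one. For independent percolation on the square lattice this goes back to Kesten [14] and Russo [19], and it is tied to the relation $p_c+p_c^*=1$ between the site thresholds of the lattice and of its matching (star) lattice. Menshikov [15] and Aizenman and Barsky [1] treated all dimensions. Higuchi [12] obtained the planar result for the spin clusters of the high-temperature Ising model.

Van den Berg [5] placed Higuchi's theorem in a general framework. Each spin is an increasing function of i.i.d. variables, and is determined by the first $l$ entries of a list of these variables, except with probability $O(l^{-2-\gamma})$, uniformly in the parameter. His proof combines an approximate zero-one law with a box-crossing theorem. It therefore requires two dimensions and invariance under rotations and reflections.

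Duminil-Copin, Raoufi and Tassion [8] later found a method that works in any dimension, based on the decision tree inequality of O'Donnell, Saks, Schramm and Servedio (OSSS) [18]. Hutchcroft [13] adapted it to cluster volumes. These papers rely on the FKG lattice condition, which the models of [5] need not satisfy. The method has also been applied to particular models built from independent variables. Examples are Voronoi and Boolean percolation [9, 10], some finite-range models [4, 11] and some planar spin dynamics [2]. Baldasso [3] gives abstract conditions for the absence of an infinite cluster at criticality in the plane. As far as we know, the theorem of [5] had not been extended beyond the plane, and it was not known whether a tail condition is needed at all.

We settle both points. Theorem 2.2 gives sharpness on every quasi-transitive graph. Theorem 2.3 gives the full conclusion of [5] with a weaker tail condition, no uniformity in the parameter, and no rotation or reflection symmetry. Theorem 2.4 shows that our tail exponent cannot be lowered. For monotone factors on $\mathbb Z^d$, $d\ge 2$, the outcome is that *a finite $a$th moment of the coding radius guarantees sharpness if and only if $a\ge d$.*

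The positive results rest on two ingredients.

(a) *An improvement of the tail exponent.* Under our hypothesis, a single variable may be needed by infinitely many spins, which defeats a direct use of the OSSS inequality. We show that between the models at two different parameters one can insert another monotone model with a strictly better exponent. Changing the parameter to reduce dependence is a familiar idea (see [21, 16]). The inequality we use for it is of hypercontractive type, and is proved by the usual induction on coordinates (see [17]).

(b) *A finite-size criterion that is uniform over truncations of the inserted model.* This uses the OSSS inequality and Hutchcroft's ghost-field exploration [13].

In the plane we also use Sheffield's noncoexistence theorem [20]. The counterexample is a hierarchy of thin "roads" and "walls." A phase in which neither colour percolates was found earlier in the ellipses model of Teixeira and Ungaretti [22], but that model is not finitary.

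Section 2 contains the definitions and results, and Section 3 the tools. The positive results are proved in Section 4 and the counterexample is built in Section 5.

## 2. Statement of the main theorems and some corollaries

### 2.1. Terminology and set-up

The underlying variables are those of [5]. Let $k\ge1$ and $K=\{0,\dots,k\}$. Let $\mu^{(h)}$, $h\in\mathbb R$, be probability measures on $K$ such that:

(a) $h\mapsto\mu^{(h)}(\{j,\dots,k\})$ is $C^1$ and strictly increasing for $1\le j\le k$;

(b) $\mu^{(h)}(k)\to1$ as $h\to\infty$, and $\mu^{(h)}(0)\to1$ as $h\to-\infty$.

By (a), $\mu^{(h)}(0)$ and $\mu^{(h)}(k)$ are positive. Let $I$ be countable. Under $P^{(h)}$, let $X=(X_i)_{i\in I}$ be i.i.d. with marginal $\mu^{(h)}$.

Let $G=(V,E)$ be an infinite connected graph with degrees at most $\Delta$, and let $\Gamma$ be a group of automorphisms with finitely many orbits on $V$. Each $v\in V$ has a spin $\sigma_v=\sigma_v(X)\in\{-1,+1\}$. It also has a sequence of *windows*
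$$S_v(1)\subset S_v(2)\subset\cdots\subset I,$$
possibly empty, with $\sup_v|S_v(m)|<\infty$ for each $m$. For $x\in K^I$, let $T_v(x)$ be the least $m$ such that $\sigma_v(x')=\sigma_v(x)$ for every $x'$ that agrees with $x$ on $S_v(m)$. Put $T_v(x)=\infty$ if there is no such $m$. Consider the following properties.

(i) (*Monotonicity.*) Each $\sigma_v$ is measurable and increasing, and $0<P^{(h)}(\sigma_v=+1)<1$ for all $h$.

(ii) (*Tail.*) Lebesgue-almost every $h$ is *regular*, meaning that
$$\sup_vP^{(h)}(T_v>m)=O(m^{-a})\qquad\text{for every }a<1.$$
The implied constant may depend on $h$ and $a$.

(iii) (*Overlap.*) For every $m$, each $i\in I$ belongs to $S_v(m)$ for at most $m$ vertices $v$.

(iv) (*Invariance.*) For every $h$, the law of $\sigma$ is $\Gamma$-invariant.

**Definition 2.1.** A field $\sigma$ with properties (i)–(iv) is said to have an *admissible representation*.

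Property (iii) fixes the scale on which the tail is measured: a window is indexed by how many spins may share one of its variables. As in [5], the map $X\mapsto\sigma$ need not commute with any symmetry.

For an admissible representation there is an $m_0$ such that, for all $v$,
$$\sigma_v(x)=-1\ \text{ if }x\equiv0\text{ on }S_v(m_0),\qquad \sigma_v(x)=+1\ \text{ if }x\equiv k\text{ on }S_v(m_0).\tag{1}$$
Indeed, fix a regular $h$. By (i) and (iv), both values of $\sigma_v$ have probability bounded below uniformly in $v$. By (ii), if $m_0$ is large, each value is forced by some configuration on $S_v(m_0)$. Monotonicity gives (1). We write $M=\sup_v|S_v(m_0)|$.

On $\mathbb Z^d$ we use the supremum norm $\|\cdot\|$ and write $B(v,r)=\{w\in\mathbb Z^d:\|w-v\|\le r\}$. Paths and clusters refer to nearest neighbours. Star paths and star clusters allow all steps of norm 1.

### 2.2. The theorems and some special cases

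Let $C_v^+$ be the $+$ cluster of $v$, which is empty if $\sigma_v=-1$. On $\mathbb Z^d$, write $C^+=C_0^+$, and let $C^{-*}$ be the star cluster of $-$ spins at the origin. Define
$$h_c=\sup\{h:\ P^{(h)}\text{-a.s. all }+\text{ clusters are finite}\}.$$

**Theorem 2.2.** *Suppose that $\sigma$ has an admissible representation. Then $h_c>-\infty$, and for every $h<h_c$ there are $c,C>0$ such that*
$$P^{(h)}(|C_v^+|\ge n)\le Ce^{-cn}\qquad\text{for all }v\in V,\ n\ge1.$$

**Theorem 2.3.** *Suppose in addition that $G$ is the square lattice and $\Gamma$ is its group of translations. Then $h_c$ is finite, and:*

(a) *for $h>h_c$, $P^{(h)}(|C^+|=\infty)>0$ and $|C^{-*}|$ has an exponential tail;*

(b) *for $h<h_c$, $P^{(h)}(|C^{-*}|=\infty)>0$ and $|C^+|$ has an exponential tail.*

By a *monotone factor* on $\mathbb Z^d$ we mean a field satisfying (i), with $I=V=\mathbb Z^d$ and $k=1$, for which $X\mapsto\sigma$ commutes with translations. We then use the parameter $p=\mu^{(h)}(1)\in(0,1)$ and write $P_p$ and $p_c$. The *coding radius* $R$ is the least $r$ such that the restriction of $X$ to $B(0,r)$ determines $\sigma_0$.

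**Theorem 2.4.** *Let $d\ge2$ and $0<a<d$. There are constants $C,\delta_0>0$ and a monotone factor on $\mathbb Z^d$, commuting with all lattice automorphisms, such that:*

(a) *$P_p(R>r)\le Cr^{-a}$ for all $r\ge1$ and all $p\in(0,1)$;*

(b) *for $|p-\frac12|\le\delta_0$,*
$$P_p(|C^+|=\infty)=0\qquad\text{and}\qquad\limsup_{n\to\infty}n^{d-1}P_p(|C^+|\ge n)>0;$$

(c) *if $d=2$, then also $P_p(|C^{-*}|=\infty)=0$ for $|p-\frac12|\le\delta_0$.*

#### 2.2.1. Special cases

*Monotone factors.* Take $S_v(m)=B(v,r)$, with $r$ the largest integer such that $(2r+1)^d\le m$. Then (iii) and (iv) hold, and (ii) says that $P_p(R>r)\le r^{-d+o(1)}$ for almost every $p$. Theorems 2.2 and 2.4 give the following.

**Corollary 2.5.** *Let $d\ge2$ and $a>0$. The assertion "for every monotone factor on $\mathbb Z^d$ with $E_pR^a<\infty$ for all $p$, the size of $C^+$ has an exponential tail for all $p<p_c$" is true if and only if $a\ge d$.*

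*The class of van den Berg.* In [5], each $v\in\mathbb Z^2$ has a list $i_1(v),i_2(v),\dots$ of indices. The first $l$ entries of two lists are disjoint unless the vertices are within distance $O(l)$. Thus an index occurs among the first $l$ entries of at most $Cl^2$ lists. Let $S_v(m)$ consist of the first $\lfloor\sqrt{m/C}\rfloor$ entries. Then (iii) holds, and (ii) holds as soon as the first $l$ entries fail to determine $\sigma_v$ with probability at most $l^{-2+o(1)}$, uniformly in $v$.

The hypotheses of [5] also give the nondegeneracy in (i). Take $l$ such that the failure probability is below $1/2$ for all $h$. Letting $h\to\pm\infty$ shows that the constant strings $0$ and $k$ of length $l$ determine $\sigma_v$, and the values they determine are $-1$ and $+1$. So Theorem 2.3 contains Theorem 2.2 of [5], including its application to the Ising model.

Suppose further that $I$ is a union of copies of $\mathbb Z^2$ and that the lists are translates of one another. Then each index is the $l$th entry of at most one list, and we can let $S_v(m)$ be the first $m$ entries. In this case the exponent $2+\gamma$ of [5] can be replaced by $1$, and the disjointness hypothesis can be dropped. No smaller exponent works. Indeed, list the sites by increasing distance in the planar example of Theorem 2.4. All the hypotheses of [5] then hold, with $a/2$ in place of $2+\gamma$.

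*Monotone probabilistic cellular automata.* Suppose that the spin at $(v,t+1)\in\mathbb Z^d\times\mathbb Z$ is a fixed increasing function of $X_{(v,t)}$ and of the spins in a bounded neighbourhood of $v$ at time $t$. Suppose that $X_{(v,t)}=0$ forces $-1$ and $X_{(v,t)}=k$ forces $+1$. Let $\sigma$ be the limiting configuration at time $0$ when the system is started from all $+$ in the remote past.

Each variable lies in $O(t^d)$ of the backward cones of depth $t$ of the sites at time $0$. Hence our theorems apply if, for almost every $h$, the evolutions from all $+$ and all $-$ disagree at the origin after $t$ steps with probability $O(t^{-d})$. For $d=2$, listing the cone as in [5] would require $O(t^{-6-\gamma})$, uniformly in $h$.

**Remark.** For lists that are not translates of one another, we show only that the best exponent in terms of list length lies in $[1,2]$. We do not study finite clusters above $h_c$ when $d\ge3$; see [7] for independent percolation. Nor does Definition 2.1 include nonfinitary models, or models with further randomness that does not vary with $h$, such as those in [9–11].

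## 3. Preliminaries

### 3.1. Two cited results

The first is the two-function form of the OSSS inequality.

**Theorem 3.1** ([18])**.** *Let $Y=(Y_i)_{i\in J}$ be finitely many independent variables with values in a finite set, and let $f,g$ be $\{0,1\}$-valued functions of $Y$. Suppose that $g$ is computed by a decision tree that reads $Y_i$ with probability $\delta_i$. Let $Y^i$ be obtained from $Y$ by resampling $Y_i$ independently. Then*
$$\operatorname{Cov}(f,g)\le\sum_{i\in J}\delta_i\,\mathbb P\big(f(Y)\ne f(Y^i)\big).$$

The second is due to Sheffield [20]. We use the formulation in [8].

**Theorem 3.2.** *There is no translation-invariant, positively associated bond percolation $\omega$ on $\mathbb Z^2$ such that, almost surely, $\omega$ and its planar dual each have exactly one infinite cluster.*

### 3.2. Erasing a small fraction of the variables

Let $\nu$ be a probability measure on $K$ with $\nu(0),\nu(k)>0$, and let $\nu_*$ be its smallest nonzero mass. Fix $\varepsilon\in(0,1/2)$ and put
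$$s=\varepsilon\nu_*^2/4.$$
For $t\in[0,s]$, let $\mathbb P_t$ be the law of independent pairs $Y_i=(Y_i^-,Y_i^+)$ sampled as follows:
$$Y_i=\begin{cases}(b,b),\text{ with }b\text{ drawn from }\nu,&\text{with probability }1-\varepsilon-s,\\ (0,k)&\text{with probability }\varepsilon,\\ (k,k)&\text{with probability }t,\\ (0,0)&\text{with probability }s-t.\end{cases}\tag{2}$$
The pair $(0,k)$ represents an erased variable. We order pairs coordinatewise. Then $(0,0)$ is the least pair, $(k,k)$ is the greatest, and $\mathbb P_t$ is stochastically increasing in $t$.

**Lemma 3.3.** *For every finite set $J$, every $U\subset K^J$ and every $t\in[0,s]$,*
$$\mathbb P_t\big(\text{every }x\in K^J\text{ with }Y^-\le x\le Y^+\text{ lies in }U\big)\le\nu^{J}(U)^{1+s}.$$

*Proof.* We use induction on $|J|$, the case $J=\varnothing$ being trivial. Fix $j\in J$, and let $u_b$ be the $\nu^{J\setminus\{j\}}$-measure of the section of $U$ at $x_j=b$. Condition on $Y_j$. By the induction hypothesis, the probability in question is at most
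$$(1-\varepsilon-s)\sum_b\nu(b)u_b^{1+s}+\varepsilon\min_bu_b^{1+s}+s\max_bu_b^{1+s},\tag{3}$$
where $b$ ranges over the support of $\nu$. We must bound (3) by $(\sum_b\nu(b)u_b)^{1+s}$. If this sum vanishes, so does (3). Otherwise, by homogeneity, we may assume that $\sum_b\nu(b)u_b=1$.

Put $z=1-\min_bu_b\in[0,1]$. Then $\nu(b)(u_b-1)\le z$, so $|u_b-1|\le z/\nu_*$ for each $b$. Concavity gives $u^s\le1+s(u-1)$ for $u\ge0$. Hence $u^{1+s}\le u+s(u-1)+s(u-1)^2$, and
$$\sum_b\nu(b)u_b^{1+s}\le1+sz/\nu_*^2.$$
Moreover,
$$\min_bu_b^{1+s}\le1-z,\qquad\max_bu_b^{1+s}\le(1+z/\nu_*)^2\le1+3z/\nu_*^2.$$
So (3) is at most $1+4sz/\nu_*^2-\varepsilon z=1$. ∎

### 3.3. An intermediate field with a better tail

Let $\sigma$ have an admissible representation. Fix $h_0<h_1<h_2$ with $h_1$ regular, and use (2) on $I$ with $\nu=\mu^{(h_1)}$. The laws of $Y_i^-$ and $Y_i^+$ are within total variation distance $2\varepsilon$ of $\nu$. By (a), we can therefore fix $\varepsilon$ so small that, for all $t\in[0,s]$,
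$$P^{(h_0)}\preceq\operatorname{law}(Y^-),\qquad\operatorname{law}(Y^+)\preceq P^{(h_2)},\tag{4}$$
where $\preceq$ is the stochastic order.

Let $T_v^+(x)=T_v(x)$ if $\sigma_v(x)=+1$, and $T_v^+(x)=\infty$ otherwise. Define $T_v^-$ in the same way for the value $-1$. We have $T_v^+(x)\le m$ exactly when $\sigma_v=+1$ after $x$ is set to $0$ outside $S_v(m)$. So $T_v^+$ is decreasing in $x$. Similarly, $T_v^-$ is increasing.

The intermediate field is defined by a race: we search $y^-$ for a proof that the spin is $-1$, and $y^+$ for a proof that it is $+1$. For $y=(y^-,y^+)$ and an integer $N\ge1$, put
$$\widehat T_v(y)=\min\{T_v^-(y^-),T_v^+(y^+)\},$$
$$\tau_v^N(y)=\begin{cases}-1&\text{if }T_v^-(y^-)\le\min\{N,T_v^+(y^+)\},\\+1&\text{otherwise.}\end{cases}$$

**Lemma 3.4.**

(a) *$\tau_v^N$ is increasing. It can be computed by reading $y$ on $S_v(1),S_v(2),\dots$ in turn and stopping at the window with index $\min\{N,\widehat T_v\}$.*

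(b) *We always have $\sigma_v(y^-)\le\tau_v^N(y)$. If $\widehat T_v(y)\le N$, then also $\tau_v^N(y)\le\sigma_v(y^+)$.*

(c) *There are $A,\gamma>0$ such that $\mathbb P_t(\widehat T_v\ge m)\le Am^{-1-\gamma}$ for all $v$, all $m\ge1$ and all $t\in[0,s]$.*

*Proof.* (a) Monotonicity follows from that of $T_v^\pm$. Reading $y$ on $S_v(m)$ tells us whether $T_v^-(y^-)\le m$ and whether $T_v^+(y^+)\le m$. At $m=\min\{N,\widehat T_v\}$, the output is $-1$ exactly when the first of these holds.

(b) If $\tau_v^N=-1$, then $T_v^-(y^-)<\infty$, so $\sigma_v(y^-)=-1$. If $\tau_v^N=+1$ and $\widehat T_v\le N$, then $T_v^+(y^+)\le N$, so $\sigma_v(y^+)=+1$.

(c) Suppose that $\widehat T_v(y)>m$ and $y^-\le x\le y^+$. Then $T_v^-(x)\ge T_v^-(y^-)>m$ and $T_v^+(x)\ge T_v^+(y^+)>m$. Hence $T_v(x)>m$. This last event depends only on the coordinates in $S_v(m)$, so Lemma 3.3 gives
$$\mathbb P_t(\widehat T_v>m)\le P^{(h_1)}(T_v>m)^{1+s}.$$
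Now use (ii) with an exponent $a<1$ such that $a(1+s)>1$. ∎

### 3.4. Finite-size criterion

We keep the setting of Section 3.3. Let $\mathcal C_v$ be the $+$ cluster of $v$ in $\tau^N(Y)$, and put
$$\psi_t(n)=\sup_v\mathbb P_t(|\mathcal C_v|\ge n),\qquad\eta_t(n)=\frac1n+\Delta\sup_v\mathbb E_t\min\{1,|\mathcal C_v|/n\}.$$
Both quantities are nondecreasing in $t$. The suprema are needed because the law of $\tau^N$ may not be invariant.

**Lemma 3.5.** *There are $\beta,C_1>0$, independent of $N$, such that the following holds. If $0\le t'<t\le s$ and $\eta:=\eta_t(n)\le1/8$, then*
$$\psi_{t'}(n)\le\exp\left(-\frac{t-t'}{\min\{C_1\eta^\beta,\,2N\eta\}}\right).$$

*Proof.* Fix $o\in V$ and $u\in[t',t]$. Let $\Lambda$ be the graph ball of radius $n$ about $o$, and let $\mathcal C$ be the $+$ cluster of $o$ for the restriction of $\tau^N$ to $\Lambda$. The function
$$f=\mathbf 1\{|\mathcal C|\ge n\}=\mathbf 1\{|\mathcal C_o|\ge n\}$$
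is increasing and depends on finitely many variables. Call $i$ pivotal if $f$ takes different values when $Y_i$ is set to $(0,0)$ and to $(k,k)$. Differentiating (2) gives
$$\frac d{du}\mathbb E_uf=\sum_i\mathbb P_u(i\text{ is pivotal})\ge\sum_i\mathbb P_u\big(f(Y)\ne f(Y^i)\big).\tag{5}$$

As in [13], colour each vertex of $\Lambda$ green with probability $1/n$, independently of everything else. For a fixed green set, let $g$ be the indicator that $\mathcal C$ contains a green vertex. To compute $g$, evaluate $\tau_v^N$ at all green vertices, and then successively at each vertex of $\Lambda$ adjacent to a vertex already found to be $+$. Each evaluation follows Lemma 3.4(a).

A vertex is evaluated only if it is green, or if it has a neighbour whose cluster in $\Lambda$ contains a green vertex. Averaged over the green set, this has probability at most $\eta_u(n)\le\eta$.

Fix $i\in I$. List the vertices $v_1,v_2,\dots$ with $i\in S_v(N)$ in increasing order of $r(v)=\min\{m:i\in S_v(m)\}$. By (iii), the list has at most $N$ terms, and $r(v_l)\ge l$. So $Y_i$ is read only if, for some $l$, the vertex $v_l$ is evaluated and $\widehat T_{v_l}\ge l$. By Lemma 3.4(c), the averaged probability of reading $Y_i$ is at most
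$$\delta:=\sum_{l=1}^N\min\{\eta,Al^{-1-\gamma}\}.$$
Choose $\beta\in(0,1)$ with $(1+\gamma)(1-\beta)>1$. Since $\min\{x,y\}\le x^\beta y^{1-\beta}$, we have $2\delta\le\min\{C_1\eta^\beta,2N\eta\}$, with $C_1$ independent of $N$.

Apply Theorem 3.1 for each green set, average, and use (5). We obtain
$$\delta\,\frac d{du}\mathbb E_uf\ \ge\ \operatorname{Cov}_u\big(f,\,1-(1-1/n)^{|\mathcal C|}\big)\ \ge\ (1-e^{-1}-\eta)\,\mathbb E_uf\ \ge\ \tfrac12\mathbb E_uf.$$
For the middle step, note that $1-(1-1/n)^{|\mathcal C|}$ has mean at most $\eta$, and is at least $1-e^{-1}$ when $f=1$. Integration over $[t',t]$ proves the lemma. ∎

**Lemma 3.6.** *There is an $x_0>0$, independent of $N$, with the following property. If $\psi_s(n_0)\le x_0$ for some $n_0\ge1$, then $\psi_0(n)$ decays exponentially in $n$.*

*Proof.* Put $x_l=2^{-l}x_0$ and $u_l=C_1(3\Delta)^\beta x_l^{\beta/2}$. Take $1/x_0$ to be an integer so large that
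$$3\Delta x_0\le\tfrac18,\qquad\sum_{l\ge0}u_l\le\tfrac s2,\qquad\exp(-x_l^{-\beta/2})\le x_{l+1}\quad\text{for all }l\ge0.$$
This choice does not involve $N$. Define $t_0=s$, $t_{l+1}=t_l-u_l$ and $n_{l+1}=n_l/x_l$.

Suppose that $\psi_{t_l}(n_l)\le x_l$. Splitting according to whether $|\mathcal C_v|\ge n_l$ gives
$$\eta_{t_l}(n_{l+1})\le x_l+2\Delta x_l\le3\Delta x_l.$$
Lemma 3.5 then yields
$$\psi_{t_{l+1}}(n_{l+1})\le\exp(-x_l^{-\beta/2})\le x_{l+1}.\tag{6}$$
By induction, (6) holds for every $l$. Since $t_l\ge s/2$ and $\log n_l=O(l^2)$,
$$\chi:=\sum_{n\ge1}\psi_{s/2}(n)\le n_1+\sum_{l\ge0}n_{l+2}\exp(-x_l^{-\beta/2})<\infty.$$
Hence $\eta_{s/2}(n)\le(1+\Delta\chi)/n$. Apply Lemma 3.5 once more, now using the term $2N\eta$. For all large $n$,
$$\psi_0(n)\le\exp\left(-\frac{sn}{4N(1+\Delta\chi)}\right).\qquad∎$$

### 3.5. Noncoexistence in the plane

To use Theorem 3.2 we need uniqueness of infinite clusters. The field $\sigma$ need not have finite energy, so we construct a substitute for it.

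**Lemma 3.7.** *In the setting of Theorem 2.3, there is a dense set of $h$ for which*
$$P^{(h)}(|C^+|=\infty)\,P^{(h)}(|C^{-*}|=\infty)=0.$$

*Proof.* Let $\rho(h)=P^{(h)}(\sigma_0=+1)$ and $c(h)=\min_{1\le j\le k}\frac d{dh}\mu^{(h)}(\{j,\dots,k\})$. By (a), the set $\{c>0\}$ is open and dense. The monotone function $\rho$ is differentiable almost everywhere. So it suffices to treat a regular $h$ at which $c(h)>0$ and $\rho$ is differentiable. Let $\mathsf P$ be the law of $\sigma$ at this $h$.

*Step 1: ergodicity and influences.* By (ii), each $\sigma_v$ agrees with a function of the variables in $S_v(m)$, except with a probability that tends to $0$ uniformly in $v$ as $m\to\infty$. Fix $m$ and a finite set $B$. By (iii), for all but finitely many $z$, these windows for $v\in B$ are disjoint from those for $v\in B+z$. Thus $\mathsf P$ is mixing, and hence ergodic.

Let $\pi(i,v)$ be the probability that $\sigma_v$ takes different values when $X_i$ is set to $0$ and to $k$. Raise the parameter only for the variables in a finite set $F$. The resulting derivative of the probability of $\{\sigma_v=+1\}$ is at least $c(h)\sum_{i\in F}\pi(i,v)$. By monotonicity and (iv), it is at most $\rho'(h)$. Therefore
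$$\sum_{i\in I}\pi(i,v)\le\rho'(h)/c(h)\qquad\text{for all }v.\tag{7}$$

*Step 2: local modification.* We claim that for each box $B$ there is a random pair of configurations $\xi\le\xi'$ such that:

- $\xi$ has law $\mathsf P$, and the law of $\xi'$ is absolutely continuous with respect to $\mathsf P$;
- $\xi'\equiv+1$ on $B$;
- $\xi$ and $\xi'$ differ at only finitely many sites.

Put $W_z=\bigcup_{v\in B+z}S_v(m_0)$, and let $X^z$ be obtained from $X$ by setting the variables in $W_z$ to $k$. By (1), $\sigma(X^z)\equiv+1$ on $B+z$. Setting any subset of $W_z$ to $k$ produces a law bounded by $C_2P^{(h)}$, where $C_2=\mu^{(h)}(k)^{-M|B|}$. Changing the variables one at a time, we get
$$P^{(h)}\big(\sigma_v(X^z)\ne\sigma_v(X)\big)\le C_2\sum_{i\in W_z}\pi(i,v).$$
Each $i$ lies in at most $m_0|B|$ of the sets $W_z$. By (7), the sum of the left side over all $z$ is at most a constant $C_3$ that does not depend on $v$.

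Sum over $v\in B(0,2n)$ and average over $z\in B(0,n)$. This gives a $z_n$ for which the expected number of changed spins in $B(z_n,n)$ is at most $4C_3$. Translate the pair $(\sigma(X),\sigma(X^{z_n}))$ by $-z_n$, and take a subsequential weak limit $(\xi,\xi')$. Then $\xi$ has law $\mathsf P$, the law of $\xi'$ is at most $C_2\mathsf P$, and the expected number of differences is at most $4C_3$. The claim follows.

*Step 3: uniqueness.* We now follow Burton and Keane [6]. By ergodicity, the number of infinite $+$ clusters is almost surely constant. Suppose it is finite and at least 2. Choose $B$ to meet two of these clusters with positive probability. On that event $\xi'$ has fewer infinite clusters than $\xi$, contradicting absolute continuity.

Suppose the number is infinite, and choose $B$ to meet three of the clusters with positive probability. Step 2 then gives a finite connected set $F$ for which the following event has positive $\mathsf P$-probability: all spins in $F$ are $+$, and deleting $F$ from its cluster leaves at least three infinite components. Take disjoint translates of $F$ along a sublattice, and contract each all-$+$ translate to a point. The translates at which the event occurs become trifurcation points. The counting argument of [6] allows only $O(n)$ of these in $B(0,n)$, whereas their expected number is of order $n^2$.

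So there is at most one infinite $+$ cluster. Setting variables to $0$ instead of $k$, and using star connectivity, shows that there is at most one infinite $-*$ cluster.

*Step 4: duality.* Let $\omega$ consist of the edges with two $+$ endpoints. It is translation invariant. It is also an increasing function of $X$, so it is positively associated by Harris' inequality. Its infinite clusters are the infinite $+$ clusters.

The open dual edges are exactly the sides of the unit squares centred at $-$ sites. Two distinct such squares meet exactly when their centres are star neighbours. So infinite dual clusters correspond bijectively to infinite $-*$ clusters. If both probabilities in the lemma were positive, ergodicity and Step 3 would contradict Theorem 3.2. ∎

## 4. Proofs of Theorems 2.2 and 2.3

*Proof of Theorem 2.2.* Each window $S_v(m_0)$ meets at most $Mm_0$ of the windows $S_w(m_0)$, itself included. So a self-avoiding path with $n$ vertices contains at least $n/(Mm_0)$ vertices whose windows are pairwise disjoint. By (1), the path is all $+$ with probability at most
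$$\big(1-\mu^{(h)}(0)^M\big)^{n/(Mm_0)}.$$
There are at most $\Delta^n$ such paths from a given vertex. By (b), $h_c>-\infty$.

Let $h_0<h_c$. Choose $h_0<h_1<h_2<h_c$ with $h_1$ regular. Construct the fields $\tau^N$ as in Section 3.3, and take $x_0$ from Lemma 3.6. At $h_2$ all $+$ clusters are almost surely finite. Since $\Gamma$ has finitely many orbits, there is an $n_0$ with
$$\sup_vP^{(h_2)}(|C_v^+|\ge n_0)\le x_0/2.$$
Whether $|\mathcal C_v|\ge n_0$ depends only on the spins in the ball of radius $n_0$ about $v$. By (4) and Lemma 3.4(b) and (c),
$$\psi_s(n_0)\le x_0/2+(\Delta+1)^{n_0}AN^{-1-\gamma}.$$
Neither $x_0$ nor $n_0$ depends on $N$, so we can fix $N$ large enough that the right side is at most $x_0$. By Lemma 3.6, $\psi_0(n)$ decays exponentially. Finally, (4) and the inequality $\sigma(Y^-)\le\tau^N(Y)$ give
$$P^{(h_0)}(|C_v^+|\ge n)\le\psi_0(n)\qquad\text{for all }v,n.\qquad∎$$

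*Proof of Theorem 2.3.* The field $-\sigma$ has an admissible representation on the star lattice, with variables $k-X_i$ and parameter $-h$. By Theorem 2.2,
$$h_c':=\inf\{h:P^{(h)}(|C^{-*}|=\infty)=0\}<\infty,$$
and $|C^{-*}|$ has an exponential tail for $h>h_c'$.

Let $h<h_c$. By the exponential tail of $|C^+|$ and the Borel–Cantelli lemma, almost surely only finitely many $+$ circuits surround the origin. If all $-*$ clusters were finite, every box would be surrounded by a $+$ circuit. Hence $P^{(h)}(|C^{-*}|=\infty)>0$. This proves (b) and shows that $h_c\le h_c'$.

If $h_c<h_c'$, both percolation probabilities are positive throughout $(h_c,h_c')$, contradicting Lemma 3.7. So $h_c=h_c'$. This value is finite, and (a) follows. ∎

## 5. Proof of Theorem 2.4

At each scale we place thin roads, which favour $+$, and thin walls, which favour $-$. A spin depends on the next scale only where a road crosses a wall. Roads have codimension $d-1$ and walls have codimension 1, so the undecided sites at scale $L$ have density close to $L^{-d}$. We will see that these few sites still control connectivity at larger scales.

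### 5.1. The construction

Choose $\kappa\in(0,1/10]$ with $(d-9\kappa)/(1+\kappa)\ge a$. Let $L_0$ be a sufficiently large integer, depending on $d$ and $\kappa$. For $j\ge1$ put
$$L_j=\lceil L_{j-1}^{1+\kappa}\rceil,\qquad w_j=100L_{j-1}.$$
We may assume that $w_j\le L_j/2$. Let $m_j$ be the least multiple of $2d$ with $2^{-m_j}\le L_j^{-d+2\kappa^2}$. Since $m_j=(d-2\kappa^2)\log_2L_j+O(1)$, there is a $\delta_0\in(0,1/6)$ such that
$$p^{m_j},\,(1-p)^{m_j}\in\big[L_j^{-d+\kappa^2},\,L_j^{-d+3\kappa^2}\big]\qquad\text{for }|p-\tfrac12|\le\delta_0,\ j\ge1.\tag{8}$$

Take positive integers $c_1<c_2<\cdots$ with $c_n\le n^3$ whose sums $c_i+c_j$, $i\le j$, are all distinct. The greedy choice works, since a new term need only avoid the numbers $c_i+c_j-c_l$ formed from earlier terms. Cut this sequence into consecutive blocks, the $j$th of length $m_j/(2d)$. With $e_1,\dots,e_d$ the coordinate vectors, let
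$$Q_j=\{\pm ce_l:\ c\text{ in block }j,\ 1\le l\le d\}.$$
Then $|Q_j|=m_j$. Also $Q_j\subset B(0,L_j)$, because $m_1+\dots+m_j=O(\log L_j)$. Moreover,
$$|(x+Q_i)\cap(y+Q_j)|\le8d^2\qquad\text{whenever }(x,i)\ne(y,j).\tag{9}$$
Indeed, if $x=y$ the sets are disjoint. If $x\ne y$, then for each pair $e,e'$ of signed coordinate vectors, the equation $ce-c'e'=y-x$ has at most two solutions $(c,c')$ in the sequence.

Call $x$ a *plus seed* of level $j$ if $X\equiv1$ on $x+Q_j$, and a *minus seed* if $X\equiv0$ there. A *plus pair* of level $j$ is an ordered pair $(x,y)$ of distinct plus seeds of that level with $\|x-y\|\le3L_j$. Minus pairs are defined in the same way. Define:

- the *roads* $\mathcal R_j$, the set of sites within distance $w_j$ of the line segment $[x,y]$ for some plus pair $(x,y)$ of level $j$;
- the *walls* $\mathcal W_j$, the set of sites $v$ such that $\|v-x\|$ is within $w_j$ of $2L_j$ or of $3L_j$ for some minus pair $(x,y)$ of level $j$.

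Put $\mathcal R_{\le j}=\bigcap_{i=1}^j\mathcal R_i$ and $\mathcal W_{\le j}=\bigcap_{i=1}^j\mathcal W_i$, both equal to $\mathbb Z^d$ when $j=0$. Let
$$\ell^+(v)=\sup\{j:v\in\mathcal R_{\le j}\},\qquad\ell^-(v)=\sup\{j:v\in\mathcal W_{\le j}\}.$$
Finally, define
$$\sigma_v=\begin{cases}+1&\text{if }\ell^+(v)>\ell^-(v),\text{ or if }\ell^+(v)=\ell^-(v)\text{ is even or infinite},\\-1&\text{otherwise.}\end{cases}$$
Since $\ell^+$ is increasing in $X$ and $\ell^-$ is decreasing, $\sigma_v$ is increasing. The construction commutes with all lattice automorphisms. If $X\equiv1$ on $B(0,8L_1)$ then $\sigma_0=+1$, and if $X\equiv0$ there then $\sigma_0=-1$. So $\sigma$ is a monotone factor.

We will use the following count. Among pairs of sites $(x,y)$ with $\|x-y\|\le3L_j$, the numbers whose road, respectively wall, would meet $B(0,w_j)$ are at most
$$CL_j^{d+1}w_j^{d-1},\qquad\text{respectively}\qquad CL_j^{2d-1}w_j,\tag{10}$$
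with $C=C(d)$. To see this, choose $y-x$ in $O(L_j^d)$ ways. Then $x$ must lie in a tube of volume $O(L_jw_j^{d-1})$, respectively in two shells of volume $O(L_j^{d-1}w_j)$.

### 5.2. The coding radius

*Proof of Theorem 2.4(a).* The variables in $B(0,8L_j)$ decide whether the origin lies in $\mathcal R_i$ and in $\mathcal W_i$, for every $i\le j$. They therefore determine $\sigma_0$ unless $0\in\mathcal R_{\le j}\cap\mathcal W_{\le j}$. That event requires, at each level $i\le j$, a plus pair and a minus pair from those counted in (10).

Fix such a choice of pairs. By (9), the sets $x+Q_i$ belonging to the $2j$ plus seeds cover at least
$$n=2(m_1+\dots+m_j)-16d^2j^2$$
sites. The same holds for the minus seeds. The first group of sites must carry ones and the second zeros. Since $p(1-p)\le1/4$, this has probability at most $4^{-n}$ for every $p$. A union bound gives
$$P_p(R>8L_j)\le e^{Cj^2}\prod_{i=1}^jL_i^{3d}L_{i-1}^d2^{-4m_i}\le e^{Cj^2}\Big(\frac{L_0}{L_j}\Big)^d\prod_{i=1}^jL_i^{8\kappa^2}.$$
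We have $\sum_{i\le j}\log L_i\le\frac{1+\kappa}\kappa\log L_j$ and $j^2=o(\log L_j)$. Since $8\kappa(1+\kappa)<9\kappa$, the right side is $O(L_j^{-d+9\kappa})$. If $8L_j\le r<8L_{j+1}$, then $L_j\ge(r/16)^{1/(1+\kappa)}$. Part (a) follows from the choice of $\kappa$. ∎

### 5.3. Good sites

From now on, $|p-\frac12|\le\delta_0$. Every site is *$0$-good*. For $j\ge1$, a site $x$ is *$j$-good* if the following two conditions hold, and *$j$-bad* otherwise:

(G1) $B(x,L_j)$ contains at least two plus seeds and two minus seeds of level $j$;

(G2) any two $(j-1)$-bad sites in $B(x,4L_j)$ are within distance $10L_{j-1}$ of each other.

**Lemma 5.1.** *The probability $q_j$ that a given site is $j$-bad is at most $L_j^{-4d}$.*

*Proof.* By induction, whether $x$ is $j$-good depends only on the variables in $B(x,5L_j)$. So two sites at distance greater than $10L_{j-1}$ are $(j-1)$-bad independently.

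A translate of $Q_j$ meets at most $m_j^2$ translates of $Q_j$. We can therefore find in $B(x,L_j)$ two disjoint groups of at least $L_j^d/m_j^2$ sites each, such that all the corresponding sets $y+Q_j$ are pairwise disjoint. Condition (G1) holds if each group contains a seed of each sign. By (8),
$$q_j\le4\exp(-L_j^{\kappa^2}/m_j^2)+(9L_j)^{2d}q_{j-1}^2.$$
For large $L_0$ we have $L_{j-1}^8\ge L_j^7$, and the lemma follows by induction from $q_0=0$. ∎

The next two lemmas are deterministic.

**Lemma 5.2.** *If $x$ is $j$-good, every path from $x$ to a site at distance $4L_j$ from $x$ meets $\mathcal W_{\le j}$.*

*Proof.* The case $j=0$ is trivial. Let $j\ge1$, and stop the path when it first reaches distance $4L_j$. By (G1), there is a minus pair $(y,y')$ in $B(x,L_j)$. Along the path, the distance to $y$ goes from at most $L_j$ to at least $3L_j$. So the path visits sites at distances exactly $2L_j$ and $3L_j$ from $y$. These two sites are at least $L_j$ apart, so by (G2) one of them, say $z$, is $(j-1)$-good.

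Since $\|z-x\|\ge L_j$, we can follow the path backwards from $z$ until it first reaches distance $4L_{j-1}$ from $z$. This piece lies in $\mathcal W_j$, and it meets $\mathcal W_{\le j-1}$ by induction. ∎

**Lemma 5.3.** *There is a map $\phi_j$ from the $j$-good sites to $\mathbb Z^d$ with the following property. If $x$ and $y$ are $j$-good and are equal or adjacent, then $\phi_j(x)$ and $\phi_j(y)$ are joined by a path in $\mathcal R_{\le j}\cap B(x,2L_j)$.*

*Proof.* Take $\phi_0(x)=x$. Let $j\ge1$ and $D=10L_{j-1}$, so that $w_j=10D$. In this proof, "bad" means $(j-1)$-bad.

For each $j$-good $x$, choose a plus seed $\zeta(x)\in B(x,L_j)$ of level $j$. At least one of the two sites $\zeta(x)\pm3De_1$ has no bad site within distance $2D$, since otherwise (G2) would fail. Call such a site $z(x)$, and put $\phi_j(x)=\phi_{j-1}(z(x))$.

Let $x,y$ be as in the statement, and let $\Xi$ be the segment $[\zeta(x),\zeta(y)]$. Its endpoints are at distance at most $2L_j+1\le3L_j$. Hence all sites within distance $10D$ of $\Xi$ lie in $\mathcal R_j\cap B(x,2L_j)$. When $\zeta(x)=\zeta(y)$, this uses the second plus seed provided by (G1).

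Join $z(x)$ to $z(y)$ by a path within distance $3D+1$ of $\Xi$. Suppose that this path visits a bad site $u$. Then all bad sites of $B(x,4L_j)$ lie in $B(u,D)$, while both endpoints of the path lie outside $B(u,2D)$. The shell $\{v:\|v-u\|=D+1\}$ is connected because $d\ge2$. Replace the part of the path between its first and last visits to this shell by a path inside the shell.

In either case we have a path from $z(x)$ to $z(y)$ that has no bad sites and stays within distance $4D+2$ of $\Xi$. Apply the induction hypothesis along it. This joins $\phi_j(x)$ to $\phi_j(y)$ by a path in $\mathcal R_{\le j-1}$ that stays within distance $4D+2+2L_{j-1}\le10D$ of $\Xi$, as required. ∎

### 5.4. Failure of sharpness

*Proof of Theorem 2.4(b) and (c).* Let $E_j$ be the event that all sites of $B(0,10L_j)$ are $j$-good and that $B(0,100L_j)$ meets neither $\mathcal R_{j+1}$ nor $\mathcal W_{j+1}$. By (8) and (9), two given sites form a plus or minus pair of level $j+1$ with probability at most $CL_{j+1}^{-2d+6\kappa^2}$. Since $d\ge2$, the first count in (10) is at most the second. With Lemma 5.1, this gives
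$$P_p(E_j^c)\le CL_j^{-3d}+C\frac{L_j}{L_{j+1}}L_{j+1}^{6\kappa^2}.$$
The right side tends to $0$, because $L_j/L_{j+1}\le L_{j+1}^{-\kappa/(1+\kappa)}$ and $6\kappa(1+\kappa)<1$.

On $E_j$ we have $\ell^+,\ell^-\le j$ throughout $B(0,100L_j)$.

Suppose first that $j$ is odd. On $E_j$, every site of $\mathcal W_{\le j}\cap B(0,100L_j)$ has spin $-1$. By Lemma 5.2, $C^+\subset B(0,4L_j)$. Letting $j\to\infty$ through odd values gives $P_p(|C^+|=\infty)=0$.

Suppose next that $j$ is even. On $E_j$, every site of $\mathcal R_{\le j}\cap B(0,100L_j)$ has spin $+1$. Apply Lemma 5.3 along the straight path from $-10L_je_1$ to $10L_je_1$. This produces a connected set of at least $L_j$ sites of spin $+1$ inside $B(0,12L_j)$. By translation invariance,
$$(25L_j)^d\,P_p(|C^+|\ge L_j)\ge L_j\,P_p(E_j).$$
This completes the proof of (b).

Finally, let $d=2$ and let $j$ be even. On $E_j$, apply Lemma 5.3 around the boundary of the square $[-10L_j,10L_j]^2$. We obtain a closed $+$ path, each piece of which stays within distance $2L_j$ of the corresponding boundary site. This path is homotopic to the boundary of the square in $\mathbb R^2\setminus\{0\}$, so it winds around the origin. A star path of $-$ sites cannot cross it, and therefore $C^{-*}$ is finite on $E_j$. Letting $j\to\infty$ through even values proves (c). ∎
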